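\documentclass[twocolumn,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{babel}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}
\title{Asymmetrically twisted strings at all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymmetrically twisted strings contain the massless closed string states and a single level $N$ of the open string. Their Kawai-Lewellen-Tye matrix has so far been a conjecture at four points. This letter proves that such a matrix, polynomial in the monodromy phases, exists for every $N$ and any number of legs. The amplitudes are gauge invariant, have poles only on the physical spectrum, and have the correct field theory limit. They are crossing symmetric for all external states when $N$ is odd, and for massless ones when $N$ is even. At four points every such matrix is a multiple of the conjectured one. The open question of unitarity is then answered: for $N\geq2$, no prescription for the moduli space integrals that discards total derivatives makes the four- and five-gluon amplitudes factorize. For odd $N$, the heterotic four-gluon amplitude alone does admit a rational, factorizing form.
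\end{abstract}
\maketitle

\section{Overview}

A worldsheet does not have to come with infinitely many particles. The Cachazo-He-Yuan formulae \cite{CHY} and the ambitwistor string \cite{MS} produce massless field theory amplitudes from the punctured sphere. The twisted string \cite{HSZ,HSY}, whose two chiral sectors have opposite tensions, also retains the first massive level of the open string. Its amplitudes are known at all multiplicities, either from a Kawai-Lewellen-Tye (KLT) formula \cite{KLT} or as intersection numbers \cite{Miz1,Miz2}, and they have been used to compute massive amplitudes of ordinary strings \cite{GJJS}.

Jusinskas \cite{ATS} showed that a ratio $-N$ between the tensions selects the level $N$ instead. The integrand of this asymmetrically twisted string (ATS) is multivalued, so its integral needs a definition. He asked for gauge invariance, crossing symmetry, and poles that match the spectrum, and conjectured a KLT matrix at four points. The resulting residues are not polynomial. Whether some mechanism could restore unitarity was left open.

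Two later works consider unequal tensions. Lize, Lyu, Siegel, and Wang \cite{LLSW} wrote an $n$-point integral with another choice of branches. Already at four points it exchanges states outside the physical spectrum, and they found it to be non-unitary. Chen, Elvang, and Herderschee \cite{CEH} obtained kernels with two tensions as low energy expansions. Their resummed four-point kernel has infinitely many unphysical poles. To my knowledge, no prescription with the ATS spectrum has been given beyond four points.

Does one exist, and can it be unitary? I will show that a KLT matrix with the right spectrum exists at every multiplicity, and that the four-point conjecture follows from a classification. I will then show that factorization fails for $N\geq2$ whatever the prescription, whether or not it has the KLT form.

\section{The chiral integrals}
\label{sec:chiral}

The $n$-point integrand of the bosonic or heterotic ATS is \cite{ATS}
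\begin{equation}
\mathcal{I}_{L}(z)\,\bar{\mathcal{I}}_{R}(\bar{z})\prod_{i<j}\big(z_{ij}\,\bar{z}_{ij}^{-1/N}\big)^{\alpha'k_{i}\cdot k_{j}/2},
\label{eq:integrand}
\end{equation}
where $z_{ij}=z_{i}-z_{j}$, and $\mathcal{I}_{L}$, $\bar{\mathcal{I}}_{R}$ are rational chiral correlators. External states have $\alpha'k^{2}/4=0$ or $-N$. A channel is a set $I$ of legs with $2\leq|I|\leq n-2$, identified with its complement, and $s_{I}=\tfrac{\alpha'}{4}(\sum_{i\in I}k_{i})^{2}$. Throughout, $d=n-3$.

Massive and massless legs can be treated together. Write
\begin{equation}
\tfrac{\alpha'}{2}k_{i}\cdot k_{j}=a_{ij}+Ne_{ij},\qquad\sum_{j\neq i}a_{ij}=0,
\label{eq:split}
\end{equation}
with integers $e_{ij}=e_{ji}$. For massless legs I take $e=0$. Each massive leg $i$ is accommodated by adding $e_{ij}=e_{ik}=-e_{jk}=1$ for some $j,k$. The sums $a_{I}=\sum_{i<j\in I}a_{ij}$ equal $s_{I}$ modulo $N$. Two choices of $e$ differ by an element of the lattice $L$ of integer symmetric arrays $r_{ij}$ with $\sum_{j\neq i}r_{ij}=0$.

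Let $U^{r}=\prod_{i<j}z_{ij}^{r_{ij}}$. With the measure included, $\varphi=U^{Ne}\mathcal{I}_{L}$ and $\bar{\varphi}=\bar{U}^{-e}\bar{\mathcal{I}}_{R}$ are rational $d$-forms on the moduli space. For an ordering $\alpha$ of real punctures, define by analytic continuation
\begin{equation}
Z_{\alpha}(a;\varphi)=\int_{\alpha}\prod_{i<j}|z_{ij}|^{a_{ij}}\,\varphi,
\end{equation}
and abbreviate $Z_{\alpha}=Z_{\alpha}(a;\varphi)$, $\bar{Z}_{\alpha}=Z_{\alpha}(-a/N;\bar{\varphi})$. For physical integrands these are ordered open string amplitudes. I will need four known facts about them.

(A) $Z_{\alpha}$ vanishes on total derivatives. It has at most simple poles, at integer values of $a_{I}$ with $I$ consecutive in $\alpha$. The residue is an integral over the corresponding boundary of $\Res_{I}\varphi$, by which I always mean the residue of the full chiral integrand $U^{a}\varphi$. Overlapping channels have no simultaneous poles. The product $Z_{\alpha}\prod_{I}\sin\pi a_{I}$ is a finite sum of integrals over compact chains, with trigonometric polynomial coefficients (see e.g. \cite{Miz1,BD}).

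(B) For any three legs $i,j,k$, the monodromy relations express every $Z_{\alpha}$ through the $d!$ integrals $Z_{(i,\rho,j,k)}$, where $\rho$ orders the other legs. The coefficients are rational in the phases $e^{i\pi a_{pq}}$ and independent of $\varphi$ \cite{Mono}.

(C) For generic $a$, forms modulo total derivatives make up a space $H_{a}$ of dimension $d!$. It is spanned by the Parke-Taylor forms $\PT(12\ldots n)=(z_{12}z_{23}\cdots z_{n1})^{-1}$ and their permutations, subject to the Kleiss-Kuijf and Bern-Carrasco-Johansson relations \cite{Aomoto,BSS}. The biadjoint scalar amplitudes $m(\alpha|\beta)$, with propagators $1/a_{I}$, have rank $d!$ and obey these relations in each argument. Up to the orientation of $\alpha$, they are the leading terms of $Z_{\alpha}(a;\PT(\beta))$ at small $a$ \cite{CHY,Miz2}.

(D) Fix $(z_{1},z_{n-1},z_{n})=(0,1,\infty)$, and let $\nu_{\rho}(a)$ be the form
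\begin{equation}
\prod_{k=2}^{n-2}\Big(\sum_{j<k}\frac{a_{jk}}{z_{kj}}\Big)dz_{k}
\end{equation}
with the labels $2,\ldots,n-2$ permuted by $\rho$. It is a combination of Parke-Taylor forms with coefficients of degree $d$ in $a$. With suitable orientations, the matrix
\begin{equation}
F_{\sigma\rho}(a)=Z_{(1,\sigma,n-1,n)}(a;\nu_{\rho}(a))
\end{equation}
is holomorphic at $a=0$, and $F(0)$ is the identity \cite{MSS,BSS}. Primes, as in $\nu'$ and $F'$, will indicate the exchange of legs $n-1$ and $n$.

\section{The pole structure}
\label{sec:poles}

The usual KLT matrix is a polynomial in the phases whichever three punctures are fixed. This property alone turns out to enforce the ATS spectrum.

Let $\Lambda$ be the ring of polynomials in $e^{\pm i\pi a_{pq}/N}$, and call an ordered triple of legs $f=(i,j,k)$ a frame. A \emph{KLT pairing} is a pairing of chiral integrands that can be written in every frame as
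\begin{equation}
\langle\varphi|\bar{\varphi}\rangle=\sum_{\rho,\sigma}Z_{(i,\rho,j,k)}\,K^{f}[\rho|\sigma]\,\bar{Z}_{(i,\sigma,k,j)},
\label{eq:KLT}
\end{equation}
with all entries of $K^{f}$ in $\Lambda$. It is thus a finite sum of integrals over branches of (\ref{eq:integrand}). BRST exact states give total derivatives, so they decouple. The poles are controlled by the following statement.

\emph{A KLT pairing has at most simple poles, at $a_{I}\in N\mathbb{Z}$. The residue is bilinear in the classes of $\Res_{I}\varphi$ and $\Res_{I}\bar{\varphi}$ modulo total derivatives. There are no simultaneous poles in overlapping channels. For $N\geq2$, ATS amplitudes can have poles only at $s_{I}=0$ and $s_{I}=-N$.}

To prove it, choose $i,j\in I$ and $k\notin I$. The set $I$ is not consecutive in any ordering $(i,\rho,j,k)$, since it would then contain every leg except $k$. In the frame $(i,j,k)$, a singularity in $a_{I}$ can therefore come only from $\bar{Z}$. By (A) it is a simple pole at $a_{I}\in N\mathbb{Z}$, with residue linear in the class of $\Res_{I}\bar{\varphi}$. In the frame $(i,k,j)$ the two sets of orderings are exchanged. The same singularity now comes only from $Z$, with residue linear in the class of $\Res_{I}\varphi$.

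A pole of a physical amplitude must then belong to both open string spectra. The left-moving poles lie at integers $s_{I}\leq1$, and the right-moving ones at $s_{I}=-N,0,N,2N,\ldots$. For $N\geq2$ only $0$ and $-N$ are common to both.

Next let $I$ and $I'$ overlap, so that they cut the legs into four nonempty sets. For $n\geq5$ one of these has two elements. Passing to complements if needed, take $i,j\in I\cap I'$ and $k\notin I\cup I'$. In the frame $(i,j,k)$ the factor $Z$ is regular in both channels, while $\bar{Z}$ has no simultaneous poles. The case $n=4$ is treated next.

\subsection*{Four points}

Set $(z_{1},\ldots,z_{4})=(0,z,1,\infty)$, $s=a_{12}$, $t=a_{23}$, and $u=-s-t$. The orderings are three intervals, and (B) reads
\begin{equation}
\frac{Z_{(0,1)}}{\sin\pi u}=\pm\frac{Z_{(1,\infty)}}{\sin\pi s}=\pm\frac{Z_{(-\infty,0)}}{\sin\pi t}\equiv G.
\end{equation}
Define $\bar{G}$ in the same way with $a\to-a/N$. Any pairing is then $hG\bar{G}$ for some function $h$. Its matrix between $Z_{(0,1)}$ and $\bar{Z}_{(1,\infty)}$ is $\pm h/[\sin\pi u\,\sin(\pi s/N)]$.

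For a KLT pairing, $h$ therefore lies in $\Lambda$ and is divisible by $\sin\pi u$. The other frames show that it is divisible by $\sin\pi s$ and $\sin\pi t$. These three functions are pairwise coprime, so
\begin{equation}
K=p(s,t,u)\,\frac{\sin\pi s\,\sin\pi t}{\sin(\pi s/N)},\qquad p\in\Lambda.
\label{eq:K4}
\end{equation}
Conversely, every $p\in\Lambda$ gives a KLT pairing, because $\sin\pi x/\sin(\pi x/N)$ is a trigonometric polynomial. A permutation multiplies $G$ and $\bar{G}$ by the same sign, so the pairing is permutation invariant exactly when $p$ is symmetric.

The matrix conjectured in \cite{ATS} is the case $p=1$, and it generates all solutions. Up to normalization, it multiplies $m(\alpha|\beta)$ by
\begin{equation}
\Omega_{N}(s,t)=\prod_{x=s,t,u}\frac{\Gamma(1-x/N)}{\Gamma(1-x)}.
\label{eq:OmegaN}
\end{equation}

Finally, $K$ vanishes at each pole in $t$. The residue there is the product of the two chiral residues, which are polynomials in $s$, and an entire function. It has no further poles, and the other channels are alike. This completes the proof. Note that the statement about poles used only that the $K^{f}$ are entire.

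\section{The KLT matrix at $n$ points}
\label{sec:main}

It is easy to produce KLT pairings by multiplying an arbitrary matrix by enough sines, but this also removes all the poles. The main result is that the physical poles can be kept. To state it, introduce for $r\in L$ the shift
\begin{equation}
T_{r}:\ \langle\varphi|\bar{\varphi}\rangle_{a}\mapsto\langle U^{-Nr}\varphi|\bar{U}^{r}\bar{\varphi}\rangle_{a+Nr},
\end{equation}
which amounts to $e\to e-r$ in (\ref{eq:split}).

\emph{For all integers $N\geq1$, $n\geq4$ and $\ell>d$, there is a permutation invariant KLT pairing with}
\begin{equation}
\langle\PT(\alpha)|\PT(\beta)\rangle=m(\alpha|\beta)+\mathcal{O}(a^{\ell-2d}).
\label{eq:limit}
\end{equation}
\emph{For odd $N$ it can also be chosen invariant under all $T_{r}$. Its residue on each hyperplane $a_{I}\in N\mathbb{Z}$ is then, at generic points, a nondegenerate pairing of the two chiral residues.}

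Here $\mathcal{O}(a^{k})$ stands for terms of homogeneous degree at least $k$. Since $m$ has degree $-d$, the correction in (\ref{eq:limit}) has relative order $\alpha'^{\ell-d}$. The proof first solves the problem with power series and then trades them for phases.

\subsection*{A local solution}

The relations in (C) are homogeneous in $a$, so they are the same in $H_{a}$ and $H_{-a/N}$. Hence
\begin{equation}
J(\PT(\alpha),\PT(\beta))=m(\alpha|\beta)
\end{equation}
defines a permutation invariant pairing $J$ of these two spaces. This is the field theory double copy.

By (C) and (D), the forms $\nu_{\rho}$ and $\nu'_{\sigma}$ are, up to signs, the bases dual under $m$ to $\PT(1,\rho,n-1,n)$ and $\PT(1,\sigma,n,n-1)$. Therefore
\begin{equation}
S_{0}(a)_{\rho\sigma}\equiv J(\nu_{\rho}(a),\nu'_{\sigma}(a))
\end{equation}
is, up to signs, the inverse of the block of $m$ between these two sets of orderings. That inverse is the field theory KLT matrix \cite{CHY}, a homogeneous polynomial of degree $d$.

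Now expand $\varphi\simeq\sum c_{\rho}\nu_{\rho}(a)$ and $\bar{\varphi}\simeq\sum\bar{c}_{\sigma}\nu'_{\sigma}(-a/N)$, where $\simeq$ means equality up to total derivatives. In the frame $f_{0}=(1,n-1,n)$ we have
\begin{equation}
Z=F(a)c,\qquad\bar{Z}=F'(-a/N)\bar{c},
\end{equation}
while $J(\varphi,\bar{\varphi})=c^{T}S_{0}(-a/N)\bar{c}$. Thus $J$ takes the form (\ref{eq:KLT}) with the matrix
\begin{equation}
K_{0}=[F(a)^{T}]^{-1}S_{0}(-a/N)\,F'(-a/N)^{-1}.
\label{eq:K0}
\end{equation}
Its inverse is a field theory double copy of two sets of disk integrals, as in the hybrid decomposition of \cite{CEH}.

The entries of $K_{0}$ are generally not in $\Lambda$, but by (D) they are holomorphic at $a=0$. Since $J$ is permutation invariant, its matrix $K_{0}^{f}$ is holomorphic at $a=0$ in every frame.

\subsection*{From power series to phases}

By (B), the integrals in a frame $f$ are related to those in $f_{0}$ by matrices $M_{f}$ and $\bar{M}_{f}$, whose entries are ratios of elements of $\Lambda$. A collection $\{K^{f}\}$ describes a single pairing if and only if
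\begin{equation}
M_{f}^{T}K^{f}\bar{M}_{f}=K^{f_{0}}\quad\textrm{for all }f.
\label{eq:system}
\end{equation}
After clearing denominators, this is a finite homogeneous linear system with coefficients in $\Lambda$. KLT pairings are its solutions in $\Lambda$. The collection $\{K_{0}^{f}\}$ is a solution in the ring $R$ of convergent power series at $a=0$.

The ring $\Lambda$ consists of the Laurent polynomials in $n(n-3)/2$ independent phases, and these phases are local coordinates at $a=0$. By a standard theorem \cite{Serre}, $R$ is then flat over $\Lambda$. Explicitly, every solution in $R$ of a finite homogeneous linear system over $\Lambda$ is a finite $R$-linear combination of solutions in $\Lambda$. It follows that
\begin{equation}
K_{0}^{f}=\sum_{\mu}g_{\mu}(a)\,K_{(\mu)}^{f},
\end{equation}
where each $K_{(\mu)}$ is a KLT pairing and the $g_{\mu}\in R$ do not depend on $f$.

Choose $p_{\mu}\in\Lambda$ with $p_{\mu}=g_{\mu}+\mathcal{O}(a^{\ell})$, for instance by truncating the Taylor series of $g_{\mu}$ in the phases. Then $K=\sum_{\mu}p_{\mu}K_{(\mu)}$ is a KLT pairing, and
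\begin{equation}
K^{f}=K_{0}^{f}+\mathcal{O}(a^{\ell})\quad\textrm{for all }f.
\label{eq:approx}
\end{equation}
Disk integrals of Parke-Taylor forms are $\mathcal{O}(a^{-d})$, so (\ref{eq:approx}) implies (\ref{eq:limit}).

\subsection*{Symmetries and residues}

Permutations map frames to frames and leave $J$ invariant. The average of $K$ over permutations is therefore a KLT pairing that still obeys (\ref{eq:approx}). This proves the first assertion.

For the shifts, note that $U^{r}$ has constant sign in each ordering. Thus $T_{r}$ acts on a matrix by $a\to a+Nr$ and by signs of rows and columns. It preserves KLT pairings and acts trivially on them for $r\in2L$.

The finitely many points $a=Nr$, $r\in L/2L$, have distinct sets of phases. By polynomial interpolation, we may ask in addition that each $p_{\mu}$ vanish to order $\ell$ at all of them except the origin. Then $\sum_{r\in L/2L}T_{r}K$ is shift invariant and obeys (\ref{eq:approx}).

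A permutation $\pi$ takes $U^{r}$ to $\pm U^{\pi r}$. For odd $N$ this sign cancels between $U^{-Nr}$ and $\bar{U}^{r}$, so permutations conjugate shifts into shifts. Averaging over permutations then preserves shift invariance.

It remains to examine the residues. Take $i,j\in I$ and $k,l\notin I$. The element $r_{ij}=r_{kl}=-r_{ik}=-r_{jl}=1$ of $L$ shifts $a_{I}$ by $N$, so it suffices to consider $a_{I}=0$. The corresponding boundary is a product of two moduli spaces, whose forms are spanned, up to total derivatives, by residues of Parke-Taylor forms. By (\ref{eq:limit}), the residue pairing on these begins with the product of two lower-point matrices $m$. This product is nondegenerate by (C). The determinant of the residue pairing therefore does not vanish identically, and the proof is complete.

\subsection*{The amplitudes}

For odd $N$, shift invariance makes the amplitude independent of the choice of $e$ in (\ref{eq:split}). A relabeling of the legs replaces $e$ by another allowed choice and multiplies $U^{Ne}\bar{U}^{-e}$ by $(\pm1)^{N-1}=1$. The amplitudes are thus crossing symmetric for arbitrary external states.

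For even $N$, the same conclusion holds for massless legs, where $e=0$. This restriction comes from the model itself. The coupling of two gluons to a level $N$ state is $\delta^{ab}$ times an ordered open string coupling of twist parity $(-1)^{N+1}$. For even $N$ it is antisymmetric in the gluons, and at three points there is no integral to redefine.

In both cases, Sec.~\ref{sec:poles} gives gauge invariance and the location of the poles for all external states. The left-moving gluon correlator of the heterotic model is $\sum_{\rho}\nu_{\rho}A^{\textrm{SYM}}(1,\rho,n-1,n)$ up to total derivatives \cite{MSS}. By (\ref{eq:limit}), its single-trace amplitudes reduce to those of super Yang-Mills at low energies.

\section{The five-point obstruction}
\label{sec:nogo}

One might hope to use the freedom in $K$ to restore unitarity, or to abandon the KLT form for that purpose. Let a \emph{prescription} be any bilinear pairing of the chiral integrands that is meromorphic in the Mandelstam variables and vanishes on total derivatives in either sector. It may be chosen separately for each multiplicity and each assignment of masses. No periodicity, positivity, or bound at high energies is assumed.

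Tree level unitarity requires simple poles at the physical masses only. Each residue must be the sum, over the exchanged states, of products of lower-point amplitudes. By the operator product expansion, the residue of a chiral integrand at $z_{i}=z_{j}$ is the corresponding sum of three-point couplings times $(n-1)$-point integrands, up to total derivatives. I will therefore say that an amplitude \emph{factorizes} if its only singularities are simple poles at $s_{ij}=0,-N$, with residues
\begin{equation}
\kappa\,\langle\Res_{ij}\varphi|\Res_{ij}\bar{\varphi}\rangle.
\label{eq:fact}
\end{equation}
For $n\leq5$ there are no other channels. The pairings are normalized so that $\kappa=1$ on massless poles, and the constant $\kappa$ is arbitrary on massive ones.

\emph{For $N\geq2$, no prescription makes the four- and five-gluon amplitudes of the heterotic ATS factorize.}

Write $A(\alpha)$ for the amplitude with $\bar{\varphi}=\PT(\alpha)$, and $A(123|45)$ for the one with $\bar{\varphi}=\PT(123)\PT(45)$. Each is a physical amplitude, obtained by choosing the indices of free fermion currents in $SO(32)$ or in $SO(16)\subset E_{8}$.

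At four points $H_{a}$ is one-dimensional, so the prescription is $\Omega(s,t)J$ with $\Omega$ meromorphic. In particular,
\begin{align}
\langle\PT(1234)|\PT(1234)\rangle & =\Omega(s,t)\,\frac{s+t}{st},\label{eq:m1}\\
\langle\PT(1234)|\PT(2134)\rangle & =-\Omega(s,t)\,\frac{1}{s}.\label{eq:m2}
\end{align}
Take $\epsilon_{1}=\epsilon_{2}$ and $\epsilon_{3}=\epsilon_{4}$ to be two orthonormal polarizations, orthogonal to all momenta. With $\PT(1234)=dz/[z(1-z)]$, the left-moving form is a constant times
\begin{equation}
(s-1)\,\frac{dz}{z^{2}}\simeq t\,\PT(1234).
\label{eq:phi4}
\end{equation}
Thus $A(1234)\propto\Omega\,(s+t)/s$, and (\ref{eq:fact}) allows it a pole only at $s=0$. We learn that
\begin{equation}
\Omega\textrm{ is holomorphic for }s+t\neq0,\quad\Omega(0,t)=1.
\label{eq:four}
\end{equation}

At five points, consider the right-moving total derivative
\begin{equation}
\frac{\partial}{\partial\bar{z}_{5}}\Big[\frac{\bar{z}_{35}}{\bar{z}_{12}\bar{z}_{23}\bar{z}_{31}\bar{z}_{34}\bar{z}_{45}}\prod_{i<j}\bar{z}_{ij}^{-s_{ij}/N}\Big].
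\end{equation}
Eliminate $s_{35}$ by momentum conservation and use $\bar{z}_{5i}^{-1}-\bar{z}_{53}^{-1}=\bar{z}_{i3}/(\bar{z}_{5i}\bar{z}_{53})$ for $i=1,2,4$. This gives
\begin{multline}
s_{15}A(12345)-s_{25}A(21345)\\
+(s_{45}+N)A(123|45)=0,
\label{eq:IBP}
\end{multline}
which is the ATS form of a double-trace relation of Schlotterer \cite{Sch}. I will evaluate it on the locus
\begin{equation}
s_{15}=s_{25}=0,\qquad s_{35}=-s_{45}=N,
\label{eq:locus}
\end{equation}
with $s=s_{12}$ and $t=s_{23}$ generic.

The only allowed poles through such a point are $s_{15}=0$, $s_{25}=0$, and $s_{45}=-N$. Each right-moving integrand in (\ref{eq:IBP}) has a nonzero residue on exactly one of them, namely the one on which its prefactor vanishes. All three terms are therefore holomorphic there, and (\ref{eq:IBP}) becomes a relation between three residues of the form (\ref{eq:fact}).

The next step is to choose polarizations for which the massive residue vanishes. Keep $\epsilon_{1},\ldots,\epsilon_{4}$ as above, with legs $1$ and $2$ in the $-1$ picture, and take $\epsilon_{5}$ in the span of the momenta. On (\ref{eq:locus}), the Gram determinant of $k_{1},k_{2},k_{3},k_{5}$ is proportional to $s^{2}N^{2}\neq0$. Hence $\epsilon_{5}\cdot k_{1}$ and $\epsilon_{5}\cdot k_{2}$ can be chosen freely with $\epsilon_{5}\cdot k_{5}=0$.

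Since $\epsilon_{5}\cdot\epsilon_{j}=k_{5}\cdot\epsilon_{j}=0$ for $j\leq4$, the form $\varphi$ has at most simple poles in $z_{5j}$. For $j=1,2$, its residue is $\epsilon_{5}\cdot k_{j}$ times the form (\ref{eq:phi4}). The four-point Mandelstam variables are $(s,t)$ for $j=1$ and $(s,t+N)$ for $j=2$. Consequently
\begin{equation}
\Res_{5j}\varphi\simeq c_{j}\,\PT(1234),\qquad j=1,2,
\end{equation}
where $c_{1}$ and $c_{2}$ are at our disposal.

Set $(z_{1},\ldots,z_{5})=(0,z,1,\infty,y)$. On (\ref{eq:locus}), the left-moving Koba-Nielsen factor is $z^{s}(1-z)^{t}(1-y)^{N}$. The full chiral integrand is then rational in $y$ and regular at $y=1$. By the residue theorem, its residue at $y=\infty$ is, up to a total derivative,
\begin{multline}
-z^{s-1}(1-z)^{t-1}\big[c_{1}+c_{2}(1-z)^{N}\big]dz\\
\simeq-\Big[c_{1}+c_{2}\frac{(t)_{N}}{(s+t)_{N}}\Big]z^{s-1}(1-z)^{t-1}dz,
\end{multline}
where $(x)_{N}=x(x+1)\cdots(x+N-1)$. This is $\Res_{45}\varphi$. It is a total derivative for
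\begin{equation}
c_{2}=1,\qquad c_{1}=-(t)_{N}/(s+t)_{N}.
\end{equation}
With this choice the last term of (\ref{eq:IBP}) vanishes, whatever the prescription with a massive leg.

The right-moving residues in the other two terms are $\PT(1234)$ and $\PT(2134)$. By (\ref{eq:m1}) and (\ref{eq:m2}),
\begin{equation}
c_{1}\,\Omega(s,t)\,\frac{s+t}{st}+c_{2}\,\frac{\Omega(s,t+N)}{s}=0.
\end{equation}
We arrive at an identity of meromorphic functions,
\begin{equation}
\Omega(s,t+N)=\Omega(s,t)\prod_{j=1}^{N-1}\frac{t+j}{s+t+j}.
\label{eq:difference}
\end{equation}
For $N\geq2$, set $t=-1$. By (\ref{eq:four}), the right hand side vanishes for generic $s$, so $\Omega(s,N-1)=0$. But (\ref{eq:four}) also says that $\Omega$ is holomorphic at $(0,N-1)$ and equals $1$ there. This contradiction proves the statement.

The bosonic ATS with the same currents fails already at four points. The polarizations above now give $\varphi=dz/z^{2}$ and $A(1234)=\Omega\,(s+t)/[s(s-1)]$. Factorization makes $\Omega$ holomorphic at $(0,1)$, with value $1$. Pairing the polarizations as $(23)(14)$ gives $A(1234)=\Omega\,(s+t)/[t(t-1)]$ instead. For $N\geq2$ there is no tachyon, so $\Omega(s,1)=0$, which is again a contradiction.

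\section{Some examples}

Equation (\ref{eq:difference}) can be checked against the known dressing factors. For $N=1$ it is solved by $\Omega=1$, the twisted string, and no contradiction arises. The factor (\ref{eq:OmegaN}) solves it up to the sign $(-1)^{N-1}$. For odd $N$, five-point factorization thus leads to the gamma functions of \cite{ATS}, up to a periodic factor and with no KLT ansatz. What they violate is (\ref{eq:four}), since
\begin{equation}
\Omega_{N}(0,t)=\frac{\sin\pi t}{N\sin(\pi t/N)}.
\end{equation}

The heterotic four-gluon amplitude could not have revealed the obstruction on its own. For odd $N$, consider the symmetric polynomial
\begin{equation}
\widetilde{\Omega}_{N}=\prod_{j=1}^{(N-1)/2}\Big[1+\frac{stu}{Nj(N-j)}\Big].
\end{equation}
The amplitudes $\widetilde{\Omega}_{N}J$ are rational. The single-trace and double-trace ones are the usual kinematic factor $t_{8}F^{4}$ times $\widetilde{\Omega}_{N}/(st)$ and $\widetilde{\Omega}_{N}/[s(s+N)]$, respectively. Their massless residues are correct because $\widetilde{\Omega}_{N}=1$ when $stu=0$.

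For the massive pole, the double-trace form is $\bar{\varphi}=d\bar{z}/\bar{z}^{2}\simeq\frac{t}{s+N}\PT(1234)$. At $s=-N$, the $j$-th factor of $\widetilde{\Omega}_{N}$ equals $(1-\frac{t}{j})(1-\frac{t}{N-j})$. Hence
\begin{equation}
\underset{s=-N}{\Res}\,\langle\PT(1234)|\bar{\varphi}\rangle=\prod_{j=1}^{N}\Big(1-\frac{t}{j}\Big).
\end{equation}
This is the residue of $z^{-N-1}(1-z)^{t-1}$ at $z=0$, while the right-moving residue is $1$. So (\ref{eq:fact}) holds with $\kappa=1$. This amplitude exchanges exactly the level $N$ of the open superstring, with a polynomial residue. By Sec.~\ref{sec:nogo}, it has no factorizing five-point extension.

As a last example, there is a closed formula at every multiplicity if infinitely many branches are allowed. Let
\begin{equation}
P=\prod_{I}\frac{\sin\pi a_{I}}{\pi a_{I}},\qquad W=P^{d+3}\,e^{-\sum_{I}a_{I}^{2}},
\end{equation}
and define
\begin{equation}
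\langle\,\cdot\,|\,\cdot\,\rangle=\sum_{r}T_{r}(WJ),
\label{eq:series}
\end{equation}
with $r\in L$ for odd $N$ and $r\in2L$ for even $N$.

To see that the sum converges, let $S$ be the usual sine kernel, normalized to have leading term $S_{0}$. The KLT formula of the twisted string states that $F(a)^{T}S(a)F'(-a)=S_{0}(a)$ \cite{HSY,Miz2}. Using it twice in (\ref{eq:K0}) gives
\begin{multline}
K_{0}=(-N)^{-d}\,S(a)\,F'(-a)\\
\times S_{0}(a/N)^{-1}F(a/N)^{T}S(a/N).
\end{multline}
By (A), this has at most double poles at nonzero integers $a_{I}$. It has none at $a_{I}=0$, being holomorphic at the origin. Thus $P^{2}K_{0}$ is entire. By the last statement of (A), it is a function of exponential type divided by a polynomial, so it is itself of exponential type.

The Gaussian in $W$ then makes the matrices of (\ref{eq:series}) converge locally uniformly to entire periodic functions in every frame. Each term with $r\neq0$ vanishes to order $d+1$ at the origin, because of the remaining factor $P^{d+1}$. Hence (\ref{eq:approx}) holds with $\ell=d+1$, and the symmetries are manifest. The pairing (\ref{eq:series}) has all the properties found in Secs.~\ref{sec:poles} and \ref{sec:main}, with Fourier series in place of polynomials.

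\section{Discussion}

The three requirements of \cite{ATS} can be met at every multiplicity, apart from the Bose symmetry of amplitudes with massive legs at even $N$, which already fails at three points. They do not determine the amplitudes uniquely. At four points the ambiguity is the factor $p$ in (\ref{eq:K4}), and there is a minimal choice. For $n\geq5$, a polynomial matrix can be found from (\ref{eq:system}) and (\ref{eq:approx}) by finite linear algebra once its degree is taken large enough. I have neither a bound on that degree nor a closed expression for a minimal solution.

The failure of unitarity cannot be blamed on a choice of branches. Nor can it be cured by infinitely many derivatives, since $\Omega$ was an arbitrary meromorphic function. It can be postponed in the low energy expansion, as (\ref{eq:limit}) allows the single-trace amplitudes to agree with super Yang-Mills to any fixed order in $\alpha'$. Equation (\ref{eq:difference}) shows what is missing. For each $0<j<N$, it requires $\Omega$ to be singular along $t=-j$ or at the point $s=0$, $u=j-N$. These are the positions of the open string levels that the twist removes. The argument concerns amplitudes built from the ATS correlators, and it does not exclude other effective theories with the same particles.

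Higher-point factorization has been used before to exclude deformations of the Veneziano amplitude \cite{ACFR,BRS}. Combined with supersymmetry, a parity assumption, and positivity, it also constrains the low energy expansion of heterotic gluon amplitudes \cite{CHW}. Causality and high energy arguments likewise point to infinite towers of higher spins \cite{CEMZ,CKSZ}. The obstruction found here is more specific, but it needs only one total derivative and the residue theorem, at finite energy.

Finally, the construction of Sec.~\ref{sec:main} does not use the sign of $N$. For negative integers it gives KLT matrices for the models with infinite, asymmetrically matched spectra mentioned in \cite{ATS}. Their factorization is not decided by Sec.~\ref{sec:nogo} and would need a separate analysis.

\end{document}
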